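\documentclass[preprint,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ud}{\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Quantum Variational Principle and Triangulation Independence: the Classification of Simplicial Lagrangian 3-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the theory of Lagrangian multiforms the action must be stationary under changes of the space-time geometry as well as of the fields. King and Nijhoff studied the quantum version of this condition for quadratic 1-forms and 2-forms, and proposed it as a principle from which Lagrangians should be derived. We carry out this derivation for 3-forms on tetrahedra, with arbitrary analytic nonlinearity and any number of fields on the edges and triangles. We assume that each tetrahedron generates an invertible evolution in all three channels, and prove that invariance under a single 2--3 move then forces the theory to be Chern--Simons theory. More precisely, the local equivalence classes of solutions are in bijection with quadratic Lie algebras carrying five Lagrangian subalgebras in regular position. With one field per edge the solutions form a variety with exactly two components. Their general members are the Regge action of gravity with a cosmological constant, and an explicit dilogarithmic action. On the quantum level, the freedom at each order in $\hbar$ is bounded by a finite-dimensional Lie algebra cohomology. For the Regge action with nonzero curvature, a triangulation-independent weight is unique to all orders, up to gauge transformations, changes of variable and a redefinition of $\hbar$.
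\end{abstract}

\maketitle

\section{Introduction}

An integrable lattice equation can be imposed consistently on a lattice with more dimensions than the equation itself involves \cite{ABS}. Lobb and Nijhoff \cite{LN1} found the variational expression of this property. The Lagrangian is a discrete form which is closed on solutions, so that the action does not change when the surface carrying it is deformed. The resulting Euler--Lagrange system is overdetermined \cite{BPS}, and it can be read as a system of equations for the Lagrangian \cite{LN2}.

King and Nijhoff \cite{KN} took this idea to the quantum level. They required the propagator to be independent of the time-path or surface, and found that this singles out the integrable Lagrangians within a quadratic ansatz. They expected the principle to select nonlinear theories too, and they pointed to its resemblance to discretisation independence in quantum gravity. Nonlinear examples are supplied by the star--triangle relation \cite{BKS,Kels}, and a continuous 3-form has been related to Chern--Simons theory \cite{MNR}. The question behind the programme is which theories the principle produces when no ansatz is made.

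In three dimensions the simplest cell is the tetrahedron, and the elementary deformation replaces two tetrahedra by three. Quantum closure is then the pentagon identity. It holds for the Ponzano--Regge and Turaev--Viro weights \cite{PR,TV}, whose asymptotics are governed by the Regge action \cite{Regge,TW}. The behaviour of that action and its measure under the 2--3 move is well understood \cite{Kor,BD,DS}. Selection results for the Regge action, such as the four-dimensional one of \cite{WA}, start from lengths and deficit angles. On the other hand, Moore and Seiberg \cite{MS} proposed that the solutions of the consistency equations of rational conformal field theory, the pentagon among them, come from Chern--Simons theory.

We prove a semiclassical theorem of this kind. \emph{Every nondegenerate closed Lagrangian 3-form on a simplex is a Chern--Simons 3-form} (Theorem \ref{thm:main}). No group, metric or space of points is given in advance. The gauge algebra, its invariant form and the boundary conditions are all extracted from the closure relation, and in turn they determine the Lagrangian.

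The closest precedents concern the case with no edge fields, where closure becomes the pentagon equation for a map. Such maps were related to factorisations of groups by Zakrzewski \cite{Zak} in the symplectic setting, and in \cite{BS,KR}. Edge fields, which are the only fields in Regge calculus, lie outside that framework. In the constructive direction, \v Severa \cite{Sev} obtained symplectic manifolds and Lagrangian submanifolds from transversal Lagrangian subalgebras, and we adapt his holonomy formula to subalgebras that intersect. The idea that a relation among distances forces a group of motions is due to Kulakov and Mikhailichenko \cite{Mik}, who start from a given manifold of points. To our knowledge, the classification below is new even for one field per edge.

The paper is organised as follows. Section \ref{sec:forms} sets up the variational problem. In section \ref{sec:group} we reconstruct a group from the corner equations. In section \ref{sec:CS} we find the invariant form and prove the classification, which section \ref{sec:scalar} makes explicit for one field per edge. Section \ref{sec:quantum} treats the path integral, and section \ref{sec:disc} discusses the scope of the results. Two calculations are given in the appendices.

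\section{Simplicial Lagrangian 3-Forms}\label{sec:forms}

All spaces and functions are analytic germs at a base point, over $\mathbb R$ or $\C$, and all Lie groups are local. We label the vertices of a 4-simplex $0,\dots,4$, and write $i,j,k,l,m$ for distinct vertices. For a family $F$ alternating in its vertex labels, we put
$(\delta F)_{i_0\dots i_p}=\sum_a(-1)^aF_{i_0\dots\widehat{i_a}\dots i_p}$.

\subsection{The corner equations}

Each edge $e$ carries a field $x_e$ with $r_e\ge0$ components, and each triangle $t$ a field $y_t$ with $r_t\ge0$ components. Sums over components are implicit. Each tetrahedron $\tau=ijkl$ carries a Lagrangian $L_{ijkl}$, alternating in its labels, which depends on the fields on its six edges and four faces. The five Lagrangians may be different functions. The action on the boundary of the simplex is
\begin{equation}
S=\delta L=S_3-S_2,\qquad S_3=L_{0123}+L_{0134}+L_{1234},\qquad S_2=L_{0124}+L_{0234}.
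\end{equation}
Define momenta and angles by $p^i_{jkl}=\partial L_{ijkl}/\partial y_{jkl}$ and $\theta^{ij}_{kl}=\partial L_{ijkl}/\partial x_{kl}$. The \emph{corner equations} $\ud S=0$ read
\begin{equation}\label{eq:corner}
p^i_{klm}=p^j_{klm}=:p_{klm},\qquad \theta^{ij}_{lm}+\theta^{jk}_{lm}+\theta^{ki}_{lm}=0 .
\end{equation}
We write $M$ for their solution set, and suppose that it contains the base point.

A tetrahedron can be viewed in three ways as an evolution from two of its faces to the other two. We call $L$ \emph{nondegenerate} if all these evolutions are invertible. This means that each matrix
\begin{equation}\label{eq:vv}
\frac{\partial^2L_{ijkl}}{\partial(x_{ij},y_{ijk},y_{ijl})\,\partial(x_{kl},y_{ikl},y_{jkl})}
\end{equation}
is square and invertible. The condition is the analogue of the solvability of a quad equation for each of its vertices.

Let $X_e$ and $X_\tau$ be the spaces of the fields on an edge and on a tetrahedron. Let $X_t$ be the space whose coordinates are $y_t$, $p_t$ and the three edge fields of $t$. There are natural maps $X_\tau\to X_t\to X_e$. By the inverse function theorem, nondegeneracy says that two faces and the angle between them are coordinates on a tetrahedron:
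\begin{equation}\label{eq:hinge}
X_{ijkl}\;\cong\;\big(X_{ikl}\times_{X_{kl}}X_{jkl}\big)\times\{\theta^{ij}_{kl}\}.
\end{equation}
Thus $\dim X_\tau=\dim X_t+\dim X_{t'}$ for any two faces of $\tau$. It follows that all $X_t$ have the same dimension $n$, and that $\dim X_\tau=2n$.

\subsection{The closure relation}\label{sec:closure}

Let $L$ be nondegenerate and fix an edge $lm$. Consider the manifold
\begin{equation}\label{eq:N}
N_{lm}=\big(X_{ilm}\times_{X_{lm}}X_{jlm}\times_{X_{lm}}X_{klm}\big)\times\{\theta^{ij}_{lm}+\theta^{jk}_{lm}+\theta^{ki}_{lm}=0\},
\end{equation}
of dimension $3n$. By \eqref{eq:hinge}, a point of $N_{lm}$ determines the three tetrahedra around $lm$, and so every field except $y_{ijk}$. These tetrahedra give points of $X_{ijl}$ and $X_{ikl}$, and the corner equation at $il$ gives a value of $\theta^{jk}_{il}$. Applying \eqref{eq:hinge} once more, we obtain $y_{ijk}$. This map from $N_{lm}$ to the space of all fields has a left inverse, so it is an embedding, and its image contains $M$.

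Hence $3n$ is the largest possible dimension of $M$. Following \cite{LN2,BPS}, we say that $L$ is \emph{closed} if this dimension is attained and $S=0$ on $M$. In that case $M\cong N_{lm}$ for every edge $lm$.

The actions $S_3$ and $S_2$ live on two triangulations of the same bipyramid. Their interior fields are $(x_{13},y_{013},y_{123},y_{134})$ and $y_{024}$ respectively.

\begin{prop}\label{prop:23}
Let $L$ be nondegenerate. Suppose that the base point is a nondegenerate critical point of $S_3$ and of $S_2$ with respect to their interior fields. Then $L$ is closed if and only if the two critical values agree as functions of the boundary fields.
\end{prop}

\begin{proof}
The interior equations define a manifold $M'\supset M$ parametrised by the boundary fields. There are six boundary triangles and each boundary edge lies in two of them, so $\dim M'=6n/2=3n$. If $L$ is closed, then $M=M'$ and $S$ vanishes there. Conversely, if $S$ vanishes on $M'$ then so do its derivatives in the boundary fields, and $M=M'$.
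\end{proof}

We call $L$ and $L'$ \emph{equivalent} if their spaces $X_e$, $X_t$, $X_\tau$ can be identified, compatibly with the natural maps, in such a way that
\begin{equation}\label{eq:equiv}
L'-L=\delta G,\qquad p'_t\,\ud y'_t-p_t\,\ud y_t=\ud G_t-\sum_{e\subset t}\gamma_{t,e}\,\ud x_e
\end{equation}
for some functions $G_t$ and $\gamma_{t,e}$ on $X_t$. Thus we allow point transformations of each edge field, canonical transformations on each triangle depending on its edges, and exact terms. Differentiating the first relation shows that $\theta^{ij}_{kl}\,\ud x_{kl}$ changes by the difference of the $\gamma$-terms of the faces $jkl$ and $ikl$. So an equivalence preserves \eqref{eq:corner}, and identifies the solution sets.

\subsection{Motivation: the Regge action}

Take five generic points in a 3-dimensional space of constant curvature $\Lambda$. Let $x_e$ be the edge lengths and $\Theta_e$ the dihedral angles, and put
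\begin{equation}\label{eq:regge}
L_\tau=\pm\Big(\sum_{e\subset\tau}x_e\Theta_e-2\Lambda\,\mathrm{Vol}(\tau)\Big),
\end{equation}
with the sign given by the orientation. By Schl\"afli's formula, $\partial L_\tau/\partial x_e=\pm\Theta_e$. The oriented angles around an edge add up to a multiple of $2\pi$, which we remove by subtracting from $L_\tau$ its Taylor polynomial of degree one. The corner equations then hold on the 9-dimensional space of five-point configurations. Since two faces and their dihedral angle determine a tetrahedron, \eqref{eq:regge} is nondegenerate and closed, with $n=3$.

We shall see that the solutions of the corner equations are always configurations of five points.

\section{From Closure to Geometry}\label{sec:group}

Let $L$ be nondegenerate and closed. By \eqref{eq:hinge} and \eqref{eq:N}, the maps from $M$ to $X_e$, $X_t$ and $X_\tau$ are submersions. We define ``moving the vertex $i$'' to mean keeping the opposite tetrahedron fixed:
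\[
V_i=\ker\,(TM\to TX_{jklm}).
\]

To describe three of these distributions at once, write $\theta^{ij}_{lm}=\phi^j-\phi^i$ in \eqref{eq:N}. This presents $M$ as the quotient of
\begin{equation}\label{eq:Ntilde}
\widetilde N=Y_i\times_{X_{lm}}Y_j\times_{X_{lm}}Y_k,\qquad Y_i=X_{ilm}\times\{\phi^i\},
\end{equation}
by simultaneous translation of $\phi^i,\phi^j,\phi^k$. The tangent spaces to the fibres of $Y_i\to X_{lm}$ project isomorphically onto $V_i$. Therefore $V_i$ has rank $n$, and
\begin{equation}\label{eq:V}
V_i\cap V_j=0,\qquad V_i+V_j=\ker\,(TM\to TX_{klm}),\qquad V_i+V_j+V_k=\ker \ud x_{lm}.
\end{equation}
Since $\ud x_{lm}$ and $\ud x_{lk}$ are independent, any four of the $V_i$ span $TM$.

Now form the external direct sum $\mathcal A=V_0\oplus\dots\oplus V_4$, with the sum map to $TM$ as anchor. By \eqref{eq:V}, the commutator of a section of $V_i$ and a section of $V_j$ is a uniquely defined section of $V_i\oplus V_j$. Together with the commutator on each $V_i$, this defines a bracket on $\mathcal A$ which obeys the Leibniz rule.

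It suffices to check the Jacobi identity on each $V_i\oplus V_j\oplus V_k$. The sections of this bundle are exactly the translation-invariant vector fields on $\widetilde N$ that preserve $x_{lm}$. The commutator of two such fields, tangent to the factors $Y_i$ and $Y_j$, is tangent to those two factors, and it projects to the commutator on $M$. Our bracket is therefore the commutator on $\widetilde N$, and the Jacobi identity holds. Here we have used the additive form of the edge equations in \eqref{eq:corner}, which comes from the variational principle.

Thus $\mathcal A$ is a transitive Lie algebroid of rank $5n$ over a manifold of dimension $3n$. Such an algebroid is locally trivial \cite{Mac}. We recall the argument, to make clear that it holds for analytic germs. Suppose that $s_1,\dots,s_a$ are commuting lifts of the first $a$ coordinate vector fields of $M$. Lift the next coordinate field along a transversal, and extend it by solving the compatible linear equations $[s_1,s]=\dots=[s_a,s]=0$. In this way we lift all the coordinate fields. The sections of the kernel of the anchor that commute with all the lifts form a Lie algebra of dimension $2n$, and they trivialise the kernel.

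Consequently $\mathcal A$ is the algebroid of invariant vector fields on $P=M\times D$, for a Lie group $D$ of dimension $2n$ acting on the left. We have an invariant splitting $TP=\bigoplus_i\widetilde V_i$. Each $\widetilde V_i$ and each $\widetilde V_i\oplus\widetilde V_j$ is involutive, and hence so is every partial sum. By the Frobenius theorem,
\[
P=Z_0\times\dots\times Z_4,\qquad \dim Z_i=n,
\]
and $D$ acts on each factor separately. We write $Z_I=\prod_{i\in I}Z_i$.

Let us call an action of a $2n$-dimensional group $D$ on five $n$-dimensional spaces $Z_i$ a \emph{geometry} if the following conditions hold.
\begin{itemize}
\item The action is transitive on each $Z_i$ and free on each $Z_{ijk}$.
\item The orbits in each $Z_{ij}$ have constant dimension.
\item If $x_{ij}$ are coordinates on $Z_{ij}/D$, then the components of the six $x_e$ have independent differentials on each $Z_{ijkl}$.
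\end{itemize}

\begin{prop}\label{prop:geom}
A nondegenerate closed Lagrangian determines a geometry, with $M=P/D$ and $X_I=Z_I/D$ for every edge, triangle and tetrahedron $I$.
\end{prop}

\begin{proof}
The action on $Z_i$ is transitive because the other four $V_j$ span $TM$. The action on $Z_{klm}$ is free because $V_i\cap V_j=0$. By \eqref{eq:V}, the kernel of $TP\to TX_I$ is spanned by the orbit directions and the $\widetilde V_j$ with $j\notin I$. So this map descends to a submersion $Z_I\to X_I$ whose fibres are the orbits. Finally, the edge fields are part of a coordinate system on $X_\tau$.
\end{proof}

\section{The Chern--Simons Structure}\label{sec:CS}

We now fix a geometry. Let $\fd$ be the Lie algebra of right-invariant vector fields on $D$. We use the same letter for $\xi\in\fd$ and for the vector fields that it generates. The stabiliser of $z_i\in Z_i$ in $\fd$ is written $\fh_i$.

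\subsection{The invariant form}\label{sec:form}

We use two elementary facts. The first is that \emph{$\delta$ is exact}. If $F_I$ are forms on the spaces $Z_I$, with $|I|\le4$ and $\delta F=0$, then $F=\delta F'$, and $F'$ can be taken closed if $F$ is. To see this, let $\pi_j$ freeze $z_j$ at the base point, and split $F$ into its components $F^J=\prod_{j\in J}(1-\pi_j)\prod_{j\notin J}\pi_j\,F$. For each proper subset $J$ choose a vertex $o\notin J$. Then $I\mapsto F^J_{oI}$ is a $\delta$-primitive of $F^J$.

The second is that \emph{a closed 2-form which vanishes on the level sets of a submersion $x$ equals $\ud(\phi\,\ud x)$ for some functions $\phi$}. Indeed, any primitive is closed on the level sets, and so has the form $\ud f+\phi\,\ud x$.

A \emph{cocycle} is an alternating family of closed 2-forms $\Omega_{ijk}$ on $Z_{ijk}$ such that
\begin{equation}\label{eq:cocycle}
\delta\Omega=0,\qquad \iota_\xi\Omega=\delta\mu(\xi)\quad(\xi\in\fd),
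\end{equation}
where each $\mu_{ij}(\xi)$ is a 1-form on $Z_{ij}$ vanishing on the orbits. Such a form is a combination of the components of $\ud x_{ij}$, so $\Omega$ determines $\mu$. A cocycle is \emph{trivial} if it equals $\delta\,\ud\chi$, with 1-forms $\chi_{ij}$ vanishing on the orbits.

A closed nondegenerate Lagrangian gives a cocycle on its geometry. Apply the exactness argument to the three vertices $i,j,k$ in \eqref{eq:corner}, with $z_l,z_m$ as parameters. It yields functions $\phi^i_{lm}$ on $Z_{ilm}$ with $\theta^{ij}_{lm}=\phi^j_{lm}-\phi^i_{lm}$. Then
\begin{equation}\label{eq:alpha}
\ud L=\delta\alpha,\qquad
\alpha_{jkl}=p_{jkl}\,\ud y_{jkl}+\phi^j_{kl}\,\ud x_{kl}+\phi^k_{lj}\,\ud x_{lj}+\phi^l_{jk}\,\ud x_{jk}.
\end{equation}
The angles are $D$-invariant, so $\xi\phi^j_{kl}=\xi\phi^i_{kl}$, and this function depends only on $z_k,z_l$. Thus $\Omega=\ud\alpha$ is a cocycle, with
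\begin{equation}\label{eq:mu}
\mu_{kl}(\xi)=(\xi\phi^j_{kl})\,\ud x_{kl}.
\end{equation}
Changing the choice of $\phi$ adds an arbitrary trivial cocycle to $\Omega$. Equivalent Lagrangians give the same cocycle, since the $\gamma$-terms in \eqref{eq:equiv} can be absorbed into $\phi$.

Now let $\Omega$ be any cocycle. By exactness there are closed 2-forms $w_{ij}$, and then unique 1-forms $\lambda_i(\xi)$ on $Z_i$, such that
\begin{equation}\label{eq:descent}
\Omega=\delta w,\qquad \iota_\xi w_{ij}=\mu_{ij}(\xi)+\lambda_j(\xi)-\lambda_i(\xi).
\end{equation}
Evaluating on $\zeta\in\fd$ gives $w_{ij}(\xi,\zeta)=\lambda_j(\xi)(\zeta)-\lambda_i(\xi)(\zeta)$. The left side is skew, so
\begin{equation}\label{eq:b}
b(\xi,\zeta):=\lambda_i(\xi)(\zeta)+\lambda_i(\zeta)(\xi)
\end{equation}
is independent of $i$. Being a function of $z_i$ alone and also of $z_j$ alone, it is constant. The same symmetrisation is familiar as the pairing of an exact Courant algebroid \cite{Sev2}.

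\begin{prop}\label{prop:b}
The form $b$ depends only on $\Omega$, and does so linearly. It vanishes for trivial cocycles, it is $\mathrm{ad}$-invariant, and every $\fh_i$ is isotropic for it.
\end{prop}

\begin{proof}
The freedom in $w$ is to add $\delta u$ for some 2-forms $u_i$. This adds $\iota_\xi u_i$ to $\lambda_i(\xi)$ and leaves $b$ unchanged. For a trivial cocycle we may take $w=\ud\chi$ and $\lambda=0$. Isotropy is immediate from \eqref{eq:b}.

The Lie derivative $\mathcal L_\zeta\Omega=\delta\,\ud\mu(\zeta)$ is a trivial cocycle. It satisfies \eqref{eq:descent} with $\mathcal L_\zeta w$ in place of $w$, and $\mathcal L_\zeta\lambda(\xi)-\lambda([\zeta,\xi])$ in place of $\lambda(\xi)$. Its bilinear form is therefore $-b([\zeta,\cdot],\cdot)-b(\cdot,[\zeta,\cdot])$, and this must vanish.
\end{proof}

\subsection{Nondegeneracy}\label{sec:nondeg}

Consider two conditions on a cocycle, at each point.
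\begin{enumerate}
\item[(N1)] The map $a\mapsto\mu_{kl}(a)$ is injective on $\fh_k\cap\fh_l$.
\item[(N2)] On a level set of the three edge fields in $Z_t$, the kernel of the restriction of $\Omega_t$ is the tangent space to the orbit.
\end{enumerate}
The kernel in (N2) always contains the orbit directions, by \eqref{eq:cocycle}. The cocycle of a Lagrangian satisfies (N2), since it restricts to $\ud p_t\wedge\ud y_t$.

Moreover, whenever \eqref{eq:mu} holds and $\theta^{ij}_{kl}=\phi^j_{kl}-\phi^i_{kl}$, \emph{condition (N1) is equivalent to \eqref{eq:hinge}}. Both sides of \eqref{eq:hinge} have dimension $2n$. A tangent vector to $X_{ijkl}$ which fixes the faces $ikl$ and $jkl$ is uniquely represented by moving $z_j$ alone with an element $a\in\fh_k\cap\fh_l$. On this vector, $\ud\theta^{ij}_{kl}$ takes the value $a\phi^j_{kl}$, which proves the claim.

We now express the two conditions through $b$. By \eqref{eq:descent} and \eqref{eq:b},
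\begin{equation}\label{eq:flat}
\lambda_i(a)(\zeta)=b(a,\zeta)\quad(a\in\fh_i),\qquad
\mu_{ij}(c)=\lambda_i(c)-\lambda_j(c)\quad(c\in\fh_i\cap\fh_j).
\end{equation}
Take a triangle, say $123$, and a vector $v$ tangent to a level set of its edge fields. On each $Z_{ij}$, the vector $v$ agrees with some $\xi_{ij}\in\fd$. The differences
\[
a_1=\xi_{31}-\xi_{12},\qquad a_2=\xi_{12}-\xi_{23},\qquad a_3=\xi_{23}-\xi_{31}
\]
satisfy $a_i\in\fh_i$ and $a_1+a_2+a_3=0$, and every such triple arises from some $v$. For $v'$ tangent to the same level set, \eqref{eq:descent} gives
\begin{equation}\label{eq:omega}
\Omega_{123}(v,v')=\sum_{i=1}^3\lambda_i(a_i)(v').
\end{equation}

\begin{prop}\label{prop:nondeg}
A cocycle satisfies (N1) and (N2) if and only if $b$ is nondegenerate.
\end{prop}

\begin{proof}
Suppose that $b$ is nondegenerate. Then $\lambda_i:\fh_i\to T^*_{z_i}Z_i$ is an isomorphism, and (N1) follows from \eqref{eq:flat}. The codimension of an orbit in $Z_{ij}$ is $\dim(\fh_i\cap\fh_j)$, so $\mu_{ij}$ maps $\fh_i\cap\fh_j$ onto the span of $\ud x_{ij}$. If $v$ lies in the kernel of \eqref{eq:omega}, it follows that
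\begin{equation}\label{eq:stress}
\sum_i\lambda_i(a_i)=\mu_{12}(c_{12})+\mu_{23}(c_{23})+\mu_{31}(c_{31})
\end{equation}
for some $c_{ij}\in\fh_i\cap\fh_j$. Hence $a_1=c_{12}-c_{31}$, and cyclically. The three elements $\xi_{ij}+c_{ij}$ therefore coincide, and $v$ is tangent to the orbit.

Conversely, assume (N1) and (N2), and let $\mathfrak r$ be the radical of $b$. Suppose that $a_i\in\mathfrak r\cap\fh_i$ and $a_1+a_2+a_3=0$. Then $\lambda_i(a_i)=0$, so by (N2) the corresponding $v$ is generated by some $\xi\in\fd$. Equation \eqref{eq:stress} holds with $c_{ij}=\xi-\xi_{ij}$, and its left side is zero. Independence of the edge fields and (N1) give $c_{ij}=0$, so $a_i=0$. Thus the three spaces $\mathfrak r\cap\fh_i$ are linearly independent.

The image of $\fh_i$ in $\fd/\mathfrak r$ is isotropic, so its dimension is at most $n-\frac12\dim\mathfrak r$. Each $\mathfrak r\cap\fh_i$ therefore has dimension at least $\frac12\dim\mathfrak r$. Three such subspaces of $\mathfrak r$ can be independent only if $\mathfrak r=0$.
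\end{proof}

A Lie algebra with a nondegenerate invariant symmetric form $\la\,,\ra$ is called \emph{quadratic}, and a subalgebra equal to its own orthogonal is called \emph{Lagrangian}. By \emph{Chern--Simons data} we mean a quadratic Lie algebra $\fd$ with Lagrangian subalgebras $\fh_0,\dots,\fh_4$ in the following regular position.
\begin{enumerate}
\item[(R1)] $\dim(\fh_i\cap\mathrm{Ad}_g\fh_j)$ is constant for $g$ near the identity.
\item[(R2)] For each tetrahedron $\tau$, the only family $c_{ij}=-c_{ji}\in\fh_i\cap\fh_j$ ($i,j\in\tau$) with $\sum_jc_{ij}=0$ for all $i$ is zero.
\end{enumerate}
These conditions say exactly that the spaces $Z_i=D/H_i$ form a geometry. Indeed, (R1) is the constancy of the orbit dimensions. Under $T^*_{z_i}Z_i\cong\fh_i$, the span of $\ud x_{ij}$ consists of the pairs $(c,-c)$, so (R2) is the independence of the edge fields. Taking $c_{ij}=c_{jk}=c_{ki}$ in (R2) gives $\fh_i\cap\fh_j\cap\fh_k=0$, which is freeness.

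Propositions \ref{prop:geom}--\ref{prop:nondeg} therefore attach Chern--Simons data to every equivalence class of nondegenerate closed Lagrangians.

\subsection{Construction of the Lagrangian}\label{sec:construct}

Conversely, let Chern--Simons data be given. A \emph{frame} over $z_i$ is an element $f\in D$ with $fH_i=z_i$. For each edge we choose frames $f_{ij}$ over $z_i$ and $f_{ji}$ over $z_j$, as functions on $Z_{ij}$, such that $f_{ij}^{-1}f_{ji}$ depends only on $x_{ij}$. To do so, choose frames along a slice transverse to the orbits, and transport them by a local section of the submersion $D\times\text{slice}\to Z_{ij}$. Put
\[
\vartheta_{ij}=\ud f_{ij}\,f_{ij}^{-1},\qquad
\varpi(\vartheta,\vartheta')=\tfrac12\la\vartheta,\vartheta'\ra,\qquad
\eta(\vartheta)=\tfrac1{12}\la\vartheta,[\vartheta,\vartheta]\ra ,
\]
with wedge products understood. The form $\eta(\vartheta_{ji}-\vartheta_{ij})$ is the pull-back of the closed Cartan 3-form by $f_{ij}^{-1}f_{ji}$. So it equals $\ud\beta_{ij}$ for a 2-form $\beta_{ij}=-\beta_{ji}$ on $X_{ij}=Z_{ij}/D$. Define
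\begin{equation}\label{eq:CS}
\Omega_{ijk}=\varpi(\vartheta_{ij},\vartheta_{ji})+\varpi(\vartheta_{ji},\vartheta_{jk})+\beta_{ij}+\text{cyclic}.
\end{equation}
In \ref{app:CS} we show that this is a cocycle with $b=\la\,,\ra$. It therefore satisfies (N1) and (N2).

By (N2), $\Omega_t$ induces symplectic forms on the level sets of the edge fields in $X_t=Z_t/D$. Choose Darboux coordinates $(y_t,p_t)$, depending analytically on the edge fields. The difference $\Omega_t-\ud p_t\wedge\ud y_t$ is closed and vanishes on the level sets. Hence $\Omega=\ud\alpha$, with $\alpha$ of the form given in \eqref{eq:alpha}.

Contracting with $\xi$ gives \eqref{eq:mu}. So the functions $\theta^{ij}_{kl}:=\phi^j_{kl}-\phi^i_{kl}$ are invariant, and \eqref{eq:hinge} holds by (N1). The form $\delta\alpha$ is closed and descends to $X_\tau=Z_\tau/D$. We define the \emph{Chern--Simons 3-form} to be its primitive vanishing at the base point:
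\begin{equation}\label{eq:L}
\ud L_\tau=\delta(p\,\ud y)_\tau+\sum_{e\subset\tau}\theta_e\,\ud x_e .
\end{equation}

The name has the following meaning. The twelve frames of $\tau$ describe a flat connection on a truncated tetrahedron, with holonomies in $H_i$ on the small face at the vertex $i$. Formula \eqref{eq:CS} is the holonomy expression of \cite{Sev} for the Chern--Simons symplectic form, applied to a hexagonal face and corrected by the edge terms $\beta$. So $L_\tau$ is Hamilton's principal function for this region.

It remains to arrange that the fields $(x,y)$ are coordinates on $X_\tau$. Let $F\subset X_\tau$ be the level set of the six edge fields through the base point. Its dimension is $2n-\sum_er_e=\sum_tr_t$, where $r_e$ and $r_t$ count the components of $x_e$ and $y_t$. Suppose that $v\in TF$ is annihilated by all $\ud y_t$ and $\ud p_t$. Then $0=\iota_v\delta\Omega=\sum_e\ud\theta_e(v)\,\ud x_e$, so all $\ud\theta_e(v)$ vanish, and $v=0$ by \eqref{eq:hinge}.

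Since $\delta\Omega=0$, it follows that $F$ is a Lagrangian submanifold of the product of the four face phase spaces, taken with their orientation signs. Every Lagrangian subspace is transverse to some coordinate Lagrangian subspace. So the $y_t$ are coordinates on $F$ after suitable linear symplectic changes of the separate pairs $(y_t,p_t)$. The suitable changes form a nonempty Zariski open subset of $\prod_t\mathrm{Sp}(2r_t)$, and hence one choice works for all five tetrahedra.

\begin{prop}\label{prop:exist}
With this choice of Darboux coordinates, \eqref{eq:L} defines a nondegenerate closed Lagrangian whose Chern--Simons data are the given ones.
\end{prop}

\begin{proof}
By \eqref{eq:L}, $p$ and $\theta$ are the partial derivatives of $L$, so nondegeneracy is \eqref{eq:hinge}. The corner equations hold on $P/D$ by construction, and $S=0$ there because $\ud S=\delta\delta\alpha=0$. As the action on $Z_t$ is free, a point of $P/D$ is determined by two of its tetrahedra, also infinitesimally. So $P/D$ embeds in the space of fields with dimension $3n$, and $L$ is closed. The distribution $V_i$ is the image of $TZ_i$. Hence section \ref{sec:group} returns the given geometry, and section \ref{sec:form} returns the cocycle \eqref{eq:CS}.
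\end{proof}

\subsection{Uniqueness}\label{sec:unique}

Let $L$ and $L'$ have isomorphic data. We identify their geometries and use the same edge coordinates. The difference $\Omega'-\Omega$ of their cocycles has $b=0$. We show that it is trivial.

Take $w$, $\mu$ and $\lambda$ for this difference. The expression $\lambda_i(\xi)(\zeta)$ is skew and vanishes for $\zeta\in\fh_i$. So $\lambda_i(\xi)=\iota_\xi u_i$ for a 2-form $u_i$ on $Z_i$. By \eqref{eq:descent}, $w-\delta u$ vanishes on the orbits in $Z_{ij}$, and hence so does its differential $-\delta\,\ud u$. Thus $\ud u_i(\xi,\zeta,\nu)$ is independent of $i$, and it defines a constant 3-form on $\fd$.

This 3-form vanishes as soon as one argument lies in some $\fh_i$. But
\[
\fh_1+\fh_2+\fh_3=(\fh_1\cap\fh_2\cap\fh_3)^\perp=\fd,
\]
the orthogonal being taken for the nondegenerate form attached to $L$. Hence $\ud u_i=0$. So $w-\delta u$ is closed and vanishes on the level sets of $x_{ij}$. It therefore equals $\ud\chi$ with $\chi$ vanishing on the orbits, and $\Omega'-\Omega=\delta\,\ud\chi$.

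We can now choose $\phi'$ so that $\Omega'=\Omega$. Then $\alpha'-\alpha=\ud G$. Both $\alpha$ and $\alpha'$ vanish on the orbits, so $G_t$ is a function on $X_t$. Finally, $L'-L-\delta G$ is a family of constants annihilated by $\delta$, and it can be absorbed into $G$. This is \eqref{eq:equiv}, and we have reached the main result.

\begin{thm}\label{thm:main}
Every nondegenerate closed simplicial Lagrangian 3-form is equivalent to a Chern--Simons 3-form. The equivalence classes of such Lagrangians are in bijection with the isomorphism classes of Chern--Simons data $(\fd,\la\,,\ra,\fh_0,\dots,\fh_4)$. The numbers of fields are given by
\[
r_{ij}=\dim(\fh_i\cap\fh_j),\qquad 2r_{ijk}=\tfrac12\dim\fd-r_{ij}-r_{jk}-r_{ki}.
\]
\end{thm}

\begin{proof}
The map from Lagrangians to data was defined in section \ref{sec:nondeg}. It is surjective by Proposition \ref{prop:exist}, and we have just shown that it is injective. The formulas express the dimensions of $X_e=Z_e/D$ and $X_t=Z_t/D$.
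\end{proof}

For an example of higher rank, let $\fg$ be a complex simple Lie algebra. Take $\fd=\fg\oplus\fg$ with the difference of the two Killing forms, and let $\fh_i$ be the graph of $\mathrm{Ad}_{g_i}$, with the $g_i$ generic. Then $\fh_i\cap\fh_j$ is identified with the centraliser of $g_i^{-1}g_j$, and (R1) holds. Condition (R2) holds because three generic centralisers are linearly independent, as one sees by specialising to regular elements of a maximal torus and of two opposite maximal unipotent subgroups. Each edge carries $\operatorname{rank}\fg$ fields, as in the Turaev--Viro model of $\fg$.

\section{One Field on Each Edge: Regge Gravity}\label{sec:scalar}

From now on we work over $\C$. Suppose that $r_e=1$ and $r_t=0$, so that each $L_\tau$ is a function of six variables. Nondegeneracy means that $\partial^2L_\tau/\partial x_e\partial x_{e'}\ne0$ for opposite edges $e,e'$. By Theorem \ref{thm:main}, $\dim\fd=6$ and the $\fh_i$ meet pairwise in lines.

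\subsection{The variety of solutions}

As a quadratic space, $\fd=\Lambda^2E$ with $\dim E=4$ and the wedge pairing. Lagrangian subspaces that meet in a line belong to the same one of the two families, so we may take $\fh_i=s_i\wedge E$. Condition (R1) is automatic, because distinct members of this family always meet in a line.

Write $c_{ij}=t_{ij}\,s_i\wedge s_j$ in (R2). If the four $s_i$ are independent, then $t=0$. If $\sum_it_is_i=0$, then $t_{ij}=t_it_j$ is a solution. So (R2) says that the five points $[s_i]\in\mathbb P^3$ are in general position. Such a quintuple is projectively unique, and the only isometries of $\fd$ that fix all five $\fh_i$ are $\pm1$. It remains to choose the bracket.

An invariant bracket is a 3-form on $\fd$. Since $\Lambda^3\fd^*\cong S^2E\oplus S^2E^*$, it is a pair $(A,B)$ of symmetric $4\times4$ matrices. The line $\Lambda^3(s\wedge E)$ is spanned by the highest weight vector $s^2\in S^2E$. Hence $\fh_i$ is a subalgebra exactly when $B(s_i,s_i)=0$.

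The Jacobiator is an $\mathrm{SL}(E)$-equivariant quadratic map to $\Lambda^4\fd^*\cong\mathfrak{sl}(E)$. It is not identically zero, as $e^{123}+e^{145}$ in an orthonormal basis shows. The adjoint representation occurs once in $S^2E\otimes S^2E^*$, and it does not occur in $S^2(S^2E)$ or in its dual. So the Jacobiator is a nonzero multiple of the traceless part of $AB$. The admissible brackets therefore form the variety
\begin{equation}\label{eq:variety}
\mathcal V=\{(A,B):\ AB\in\C\cdot\mathrm{Id},\quad B(s_i,s_i)=0\ \ (i=0,\dots,4)\}.
\end{equation}

The pairs with $AB$ a nonzero scalar form an irreducible set of dimension 11. Its closure contains every pair with $AB=0$, since in a suitable basis such a pair is the limit as $\epsilon\to0$ of the block matrices $A=\mathrm{diag}(1,\epsilon,\epsilon^2)$, $B=\mathrm{diag}(\epsilon^2,\epsilon,1)$. Hence every component of $\mathcal V$ has dimension at least $11-5=6$.

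Now stratify $\mathcal V$ by the rank of $B$. Rank 0 gives a linear space of dimension 10, and rank 4 gives an irreducible set of dimension $5+1$. Rank 1 is impossible for five points in general position. For ranks 2 and 3 we have $A\in S^2(\ker B)$, and the dimensions are $2+3$ and $4+1$. These are too small to be components, so $\mathcal V$ has exactly two.

\subsection{The two components}

If $B=0$, equivariance identifies the bracket, up to a constant, with that of $\mathfrak{so}(E^*,A)$. The subalgebra $\fh_i$ is the stabiliser of $s_i$. For generic $A$ this is the geometry of five points on the complex 3-sphere, which is the geometry of \eqref{eq:regge} with $\Lambda\ne0$. The invariant form on $\mathfrak{so}_4$ for which $\mathfrak{so}_3$ is isotropic is unique up to scale. By Theorem \ref{thm:main}, $L$ is equivalent to a multiple of the Regge action. In the same way, a generic $A$ of rank 3 gives $\Lambda=0$.

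For the second component, take $\psi_i,\psi'_i\in\C^2$ and nonzero constants $\kappa,\kappa'$. Write $(ij)=\det(\psi_i,\psi_j)$ and $[ij]=\det(\psi'_i,\psi'_j)$, and put
\[
x_{ij}=\kappa\log(ij)+\kappa'\log[ij],\qquad
\theta^{ij}_{kl}=\kappa\log\frac{(jk)(il)}{(jl)(ik)}-\kappa'\log\frac{[jk][il]}{[jl][ik]},
\]
with all logarithms normalised to vanish at the base point. These angles satisfy \eqref{eq:corner}. On the tetrahedron $0123$ let $z=-(01)(23)/\big((03)(12)\big)$, so that $1-z=(02)(13)/\big((03)(12)\big)$. Put $u=\log z$ and $v=\log(1-z)$, and define $z',u',v'$ likewise. Then
\[
\sum_e\theta_e\,\ud x_e=(\kappa u-\kappa'u')\,\ud(\kappa v+\kappa'v')-(\kappa v-\kappa'v')\,\ud(\kappa u+\kappa'u').
\]
This form is closed. Up to terms affine in the edge fields, its primitive is
\begin{equation}\label{eq:dilog}
L_{0123}=2\kappa^2\mathcal R(z)-2\kappa'^2\mathcal R(z')+\kappa\kappa'\big(\log z\,\log(1-z')-\log z'\,\log(1-z)\big),
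\end{equation}
where $\mathcal R(z)=\mathrm{Li}_2(z)+\frac12\log z\log(1-z)$ is Rogers' dilogarithm.

The combinations $\kappa u+\kappa'u'$ and $\kappa v+\kappa'v'$ are linear in the $x_e$, and they determine $z$ and $z'$ locally when $z\ne z'$. The remaining four directions in the $x_e$ come from rescaling the $\psi_i$. The edge fields are unchanged by $(\psi_i,\psi'_i)\mapsto(e^{\kappa's}\psi_i,e^{-\kappa s}\psi'_i)$. So they are coordinates on $Z_\tau/D$, where $Z_i$ is the quotient of $\C^2\times\C^2$ by this scaling and $D=\mathrm{SL}_2\times\mathrm{SL}_2$. Varying $x_{01}$ alone changes $z$ and gives $\ud\theta^{01}_{23}=-2\kappa\,\ud v\ne0$, and the other pairs of edges are similar. Thus \eqref{eq:dilog} is nondegenerate and closed.

Now let $B$ be invertible and $A=cB^{-1}$. The bracket is $\mathrm{SO}(B)$-invariant, so its 3-form is a combination of the volume forms of the self-dual and anti-self-dual parts of $\Lambda^2E$. For generic $c$ this gives $\fd=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Writing $E=\C^2\otimes\C^2$, the null vectors are $s_i=\psi_i\otimes\psi_i'$.

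The space $s_i\wedge E$ is spanned by the two nilpotent elements that annihilate $\psi_i$ and $\psi'_i$, and by one element that rescales both. The ratio of the two rescalings is independent of $i$, because $\mathrm{SO}(B)$ is transitive on the null lines. These are the stabilisers of the model \eqref{eq:dilog}, for a suitable ratio $\kappa:\kappa'$. Isotropy again fixes the invariant form up to a scale, which is matched by rescaling $\kappa$ and $\kappa'$ together. We have proved the following.

\begin{thm}\label{thm:scalar}
The equivalence classes of nondegenerate closed Lagrangian 3-forms with one field on each edge, and none on the triangles, are the points of $\mathcal V/\{\pm1\}$. The variety $\mathcal V$ has exactly two irreducible components, of dimensions 10 and 6. The general point of the first is a multiple of the Regge action \eqref{eq:regge} with $\Lambda\neq0$. The general point of the second is \eqref{eq:dilog}.
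\end{thm}

Nine of the ten parameters of the first component specify the base point, and the tenth is the overall coupling. A quadratic Lagrangian has constant distributions $V_i$, and so an abelian $\fd$. A quadratic ansatz of the kind used in \cite{KN} therefore detects only the origin of $\mathcal V$.

\section{Quantisation of the 3-Form}\label{sec:quantum}

\subsection{Triangulation independence of the propagator}

To each tetrahedron, with its vertices in increasing order, we attach a formal weight
\begin{equation}\label{eq:W}
W_\tau=\exp\frac{i}{\hbar}\big(L_\tau+\hbar L^{(1)}_\tau+\hbar^2L^{(2)}_\tau+\cdots\big).
\end{equation}
Local factors in the measure can be included in these weights. The quantum closure condition of \cite{KN} becomes the pentagon identity
\begin{equation}\label{eq:pentagon}
\int W_{0123}W_{0134}W_{1234}\,\ud x_{13}\,\ud y_{013}\,\ud y_{123}\,\ud y_{134}=\int W_{0124}W_{0234}\,\ud y_{024},
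\end{equation}
with a factor $(2\pi i\hbar)^{-1/2}$ for each scalar integration. Throughout this section $L$ satisfies the hypotheses of Proposition \ref{prop:23}, and the integrals are formal stationary phase expansions. At leading order, \eqref{eq:pentagon} says that the two critical values agree.

For the next order, let $\Delta_{ijkl}$ be the determinant of the matrix \eqref{eq:vv} for the opposite edges $ik$ and $jl$. Put
\[
q=(x_{02},x_{03},y_{012},y_{023},y_{034}),\qquad Q=(x_{14},x_{24},y_{014},y_{124},y_{234}),
\]
and let $u$ denote the interior fields. We order the rows and the columns of $\partial^2S_3/\partial(q,u)\,\partial(Q,u)$ respectively as
\begin{gather*}
(x_{02},y_{012},y_{023}\mid x_{03},y_{013},y_{034}\mid x_{13},y_{123},y_{134}),\\
(x_{13},y_{013},y_{123}\mid x_{14},y_{014},y_{134}\mid x_{24},y_{124},y_{234}).
\end{gather*}
The matrix is then block triangular, with determinant $\pm\Delta_{0123}\Delta_{0134}\Delta_{1234}$. The corresponding matrix for $S_2$ is also block triangular, with determinant $\pm\Delta_{0234}\Delta_{0124}$. In each case the Schur complement of the interior Hessian is the mixed Hessian, in $q$ and $Q$, of the critical value. For a closed Lagrangian the critical values agree, and so
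\begin{equation}\label{eq:oneloop}
\frac{\Delta_{0123}\Delta_{0134}\Delta_{1234}}{\det\partial_u^2S_3}=\pm\frac{\Delta_{0124}\Delta_{0234}}{\det\partial^2_uS_2}.
\end{equation}
This is the usual composition law for Van Vleck determinants. For flat Regge calculus it corresponds to the measure studied in \cite{Kor,DS}.

\begin{prop}\label{prop:oneloop}
There are weights \eqref{eq:W} satisfying \eqref{eq:pentagon} up to a factor $1+O(\hbar)$ if and only if $L$ is equivalent to a Chern--Simons 3-form.
\end{prop}

\begin{proof}
Necessity follows from Proposition \ref{prop:23} and Theorem \ref{thm:main}. For sufficiency take $W_\tau=\Delta_\tau^{1/2}e^{iL_\tau/\hbar}$, use \eqref{eq:oneloop}, and absorb a constant phase into one weight.
\end{proof}

\subsection{Uniqueness}

Suppose that two solutions of \eqref{eq:pentagon} have the same $L$, and first differ in the coefficient $L^{(k)}$, by $K$. Adding $\hbar^kK$ to an action changes $\frac\hbar i\log$ of its integral by $\hbar^kK$ evaluated at the critical point, up to higher orders. Hence
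\begin{equation}\label{eq:K}
\delta K=0\quad\text{on }M.
\end{equation}
We call the solutions of \eqref{eq:K} \emph{counterterms}. Among them are the \emph{trivial} ones,
\begin{equation}\label{eq:trivialK}
K_\tau=(\delta G)_\tau+\sum_{e\subset\tau}v_e(x_e)\frac{\partial L_\tau}{\partial x_e},
\end{equation}
where $G_t$ is a function on $X_t$. They come from gauge transformations and from changes of the edge variables. The counterterm $K=L$ comes from a redefinition of $\hbar$.

Equation \eqref{eq:K} is a functional equation for five functions of $2n$ variables. Because $M=P/D$, it can be reduced to Lie algebra cohomology, and we do this in \ref{app:K}.

\begin{thm}\label{thm:quantum}
Let $L$ have Chern--Simons data $(\fd,\la\,,\ra,\fh_i)$.
\begin{enumerate}
\item[(a)] The space of counterterms modulo trivial ones has dimension at most
\[
\dim\ker\Big(H^3(\fd)\to\bigoplus_iH^3(\fh_i)\Big)+\sum_i\dim H^2(\fh_i).
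\]
\item[(b)] If $\fd=\fg\oplus\fg$ with $\fg$ simple, and the $\fh_i$ are graphs of automorphisms, then every counterterm is a multiple of $L$ plus a trivial one.
\item[(c)] Let $L$ be the Regge action with $\Lambda\ne0$. Any two solutions of \eqref{eq:pentagon} with leading term $L$ are related, to all orders, by a formal redefinition of $\hbar$, formal changes of the edge variables, and a gauge factor $\exp(i\,\delta G/\hbar)$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (a) and (b) are proved in \ref{app:K}. For (c), we use three operations that preserve \eqref{eq:pentagon}. They are the substitution $\hbar\mapsto\hbar(1+c\hbar^k)$, the substitution $x_e\mapsto x_e+\hbar^kv_e(x_e)$ with the Jacobian for $x_{13}$ absorbed into $W_{0123}$, and multiplication by $\exp(i\hbar^{k-1}\delta G)$. They leave the coefficients below $L^{(k)}$ unchanged, and they alter $L^{(k)}$ by $-cL$ plus \eqref{eq:trivialK}. By (b) with $\fg=\mathfrak{sl}_2$, they remove the first difference between two solutions. We proceed by induction on $k$, and the successive transformations converge as formal series.
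\end{proof}

\section{Discussion}\label{sec:disc}

The proposal of \cite{LN2,KN} was that Lagrangians should be obtained as solutions of the multiform variational principle. For nondegenerate simplicial 3-forms we have found all the solutions. Starting from five unknown functions, closure produces a gauge group, its homogeneous spaces and the Chern--Simons action. With one field per edge it produces three-dimensional gravity, one further family, and their degenerations. This makes precise, in dimension three, the link with quantum gravity suggested in \cite{KN}. We add three remarks.

First, a single move contains the whole structure. Proposition \ref{prop:23} starts from one 2--3 move, but closure is symmetric in the five vertices. The distributions $V_i$ are the vertex displacement symmetries of Regge calculus \cite{BD,DS}, which are thus consequences of invariance under that one move. The construction of section \ref{sec:construct} applies unchanged to any number of Lagrangian subalgebras in regular position. This is the simplicial form of multidimensional consistency, and the subalgebras play the role of the lattice parameters.

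Second, the classification is local and concerns continuous fields. It does not cover degenerate Lagrangians, or state sums that have no expansion of the form \eqref{eq:W}. On the quantum level we have proved existence at one loop, and controlled the ambiguity at every order. We have not proved existence to all orders for general data, and we have not constructed the sum over geometries conjectured in \cite{KN}.

Third, the reconstruction of the group rests on the additivity of the angles around a face of codimension two. In four-dimensional Regge calculus the fields lie on edges while the angles lie on triangles, and the action is invariant under only some of the elementary moves \cite{DS}. It is an open question whether that partial invariance also determines the action.

\appendix

\section{Calculating the Chern--Simons Cocycle}\label{app:CS}

With our convention for $\fd$, every form $\vartheta=\ud f\,f^{-1}$ satisfies $\ud\vartheta=-\frac12[\vartheta,\vartheta]$. For any two solutions of this equation, expanding $\eta(\vartheta'-\vartheta)$ gives the Polyakov--Wiegmann identity \cite{PW}
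\begin{equation}\label{eq:PW}
\ud\varpi(\vartheta,\vartheta')=\eta(\vartheta')-\eta(\vartheta)-\eta(\vartheta'-\vartheta).
\end{equation}
Suppose that $\vartheta,\vartheta',\vartheta''$ come from frames over the same $z_i$. Their differences take values in the stabiliser $\fh_i$ of $z_i$, which is an isotropic subalgebra. Hence
\begin{equation}\label{eq:same}
\eta(\vartheta'-\vartheta)=0,\qquad
\varpi(\vartheta,\vartheta')+\varpi(\vartheta',\vartheta'')-\varpi(\vartheta,\vartheta'')=\varpi(\vartheta'-\vartheta,\vartheta''-\vartheta')=0 .
\end{equation}

Choose a frame $f_i:Z_i\to D$, with form $\vartheta_i$, and a 2-form $\beta_i$ on $Z_i$ with $\ud\beta_i=\eta(\vartheta_i)$. Put
\[
w_{ij}=w^0_{ij}+\beta_{ij}-\beta_j+\beta_i,\qquad
w^0_{ij}=\varpi(\vartheta_i,\vartheta_{ij})+\varpi(\vartheta_{ij},\vartheta_{ji})+\varpi(\vartheta_{ji},\vartheta_j).
\]
By \eqref{eq:PW} and \eqref{eq:same}, $\ud w^0_{ij}=\eta(\vartheta_j)-\eta(\vartheta_i)-\eta(\vartheta_{ji}-\vartheta_{ij})$, so $w$ is closed. By \eqref{eq:same}, $\delta w$ is the form \eqref{eq:CS}. Thus $\ud\Omega=0$ and $\delta\Omega=0$.

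Since $f_i$ covers $z_i$, we have $\iota_\xi\vartheta_i=\xi+\sigma_i$ with $\sigma_i=\sigma_i(\xi)\in\fh_i$. The form $\vartheta_{ji}-\vartheta_{ij}$ vanishes on the orbits, because $f_{ij}^{-1}f_{ji}$ is invariant. So $\iota_\xi\vartheta_{ij}=\iota_\xi\vartheta_{ji}=\xi+\sigma_{ij}$, with $\sigma_{ij}\in\fh_i\cap\fh_j$. We find
\[
2\iota_\xi w^0_{ij}=\la\xi,\vartheta_j-\vartheta_i\ra+\la\sigma_i,\vartheta_{ij}\ra-\la\sigma_j,\vartheta_{ji}\ra+\la\sigma_{ij},\vartheta_{ji}-\vartheta_{ij}+\vartheta_j-\vartheta_i\ra .
\]
In a pairing with an element of $\fh_i$ we may exchange $\vartheta_i$ and $\vartheta_{ij}$, and similarly at $j$. So \eqref{eq:descent} holds with
\begin{equation}\label{eq:lambdaCS}
\mu_{ij}(\xi)=\la\sigma_{ij},\vartheta_{ji}-\vartheta_{ij}\ra,\qquad
\lambda_i(\xi)=\tfrac12\la\xi-\sigma_i,\vartheta_i\ra-\iota_\xi\beta_i .
\end{equation}
The form $\mu_{ij}(\xi)$ vanishes on the orbits, so $\Omega$ is a cocycle. Finally, $b(\xi,\xi)=\la\xi-\sigma_i,\xi+\sigma_i\ra=\la\xi,\xi\ra$.

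\section{Calculating the Counterterms}\label{app:K}

\subsection{The bound}

We use a descent of van Est type. Let $\partial$ be the Chevalley--Eilenberg differential on cochains of $\fd$ with values in functions on $Z_I$. It commutes with $\delta$. A counterterm is a family of functions on the $Z_\tau$ with $\partial K=0$ and $\delta K=0$. Exactness of $\delta$ gives successively
\begin{equation}\label{eq:zigzag}
K=\delta F^0,\qquad\partial F^0=\delta F^1,\qquad\partial F^1=\delta F^2,\qquad\partial F^2=\delta F^3 .
\end{equation}
Here $F^a$ is a family of $a$-cochains on the spaces $Z_I$ with $|I|=3-a$, and $F^3$ is a constant 3-cocycle on $\fd$. The freedom in these choices is $F^a\mapsto F^a+\delta U^a+\partial U^{a-1}$. So the class $[F^3]\in H^3(\fd)$ is a well-defined linear function of $K$. The last equation of \eqref{eq:zigzag}, at the base point, shows that this class restricts to zero on each $\fh_i$.

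If $[F^3]=0$, we can arrange that $F^3=0$, and then each $F^2_i$ is a cocycle. The cohomology of $\fd$ with values in functions on $Z_i$ is $H^\bullet(\fh_i)$. Indeed, the action algebroid of $Z_i$ is transitive, so it is trivial by the argument of section \ref{sec:group}, and the Poincar\'e lemma applies. We obtain a second linear invariant of $K$, in $\bigoplus_iH^2(\fh_i)$ modulo the image of $H^2(\fd)$. If this also vanishes, we can arrange that $\partial F^1=0$. To prove (a), it remains to show that $K$ is then trivial.

The components of $c_{kl}(\xi)=\xi\phi^j_{kl}$ are 1-cocycles on $Z_{kl}$. By (N1), they restrict to a basis of $(\fh_k\cap\fh_l)^*$ at each point. So we can write $F^1_{kl}=v\,c_{kl}+F'$, where $v$ is a function on $Z_{kl}$ and $F'$ vanishes on the stabilisers. Thus $F'$ is a 1-form along the orbits, and $\partial F'$ is its differential along the orbits.

Contract the identity $0=\partial v\wedge c_{kl}+\partial F'$ with the elements of the stabiliser. This gives $\partial v=0$, so $v=v_{kl}(x_{kl})$. Then $F'$ is closed along the orbits, and so $F'=\partial U_{kl}$ for a function $U_{kl}$. The function
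\[
G_{jkl}=F^0_{jkl}-(\delta U)_{jkl}-v_{kl}\phi^j_{kl}-v_{lj}\phi^k_{lj}-v_{jk}\phi^l_{jk}
\]
is invariant. Applying $\delta$ shows that $K$ has the form \eqref{eq:trivialK}.

\subsection{The class of the Lagrangian}

In case (b) we have $H^2(\fh_i)=0$ and $H^3(\fd)=\C^2$, and restriction to $H^3(\fh_i)=\C$ is surjective. So the possible classes $[F^3]$ span at most a line, and a counterterm with $[F^3]=0$ is trivial. It suffices to show that $[F^3]\ne0$ for $K=L$.

By section \ref{sec:unique}, we may choose $\phi$ so that $\ud\alpha=\delta w$, with $w$ as in \ref{app:CS}. Since $\delta(\alpha-\ud F^0)=0$, we have $\alpha-\ud F^0=\delta\gamma$ for 1-forms $\gamma_{ij}$. The closed family $\ud\gamma-w$ is annihilated by $\delta$. So, after changing $\gamma$ by a $\delta$-exact term, we have $\ud\gamma=w$.

Evaluation on the vector fields of $\fd$ turns forms into cochains and $\ud$ into $\partial$, and it sends $\alpha$ to zero. By \eqref{eq:descent} we may therefore take $F^1=-\gamma$ and $F^2=-\lambda^-$, where $\lambda_i^-$ is the skew part of $\lambda_i(\xi)(\zeta)$. Let $\varepsilon$ be the identity cochain $\fd\to\fd$, so that $\partial\varepsilon=-\frac12[\varepsilon,\varepsilon]$. By \eqref{eq:lambdaCS}, $\lambda_i^-=\varpi(\varepsilon,\vartheta_i)-\beta_i$. Then \eqref{eq:PW} gives
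\[
\partial\lambda_i^-=-\eta(\varepsilon)-\eta(\sigma_i)=-\eta(\varepsilon).
\]
Hence $F^3=\eta(\varepsilon)$ is the Cartan cocycle of $\la\,,\ra$. Its class is nonzero for semisimple $\fd$, which proves (b).

\end{document}
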